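\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\sd}{sd}

\title{Epimorphisms of $\infty$-categories\\and a higher zigzag theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

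\begin{document}
\maketitle

\begin{abstract}
  We study the epimorphisms of $\infty$-categories and give a complete
  description of them, which extends both Isbell's zigzag theorem and the
  identification of epimorphisms of spaces with acyclic maps. A functor
  $f:C\to D$ is an epimorphism exactly when, for every arrow of $D$, the space
  of its factorizations through $f$ is acyclic and has a fundamental group
  normally generated by certain commutators, which express the interchange law.
  The same argument describes the epimorphisms of $(n,1)$-categories for every
  $n$. The second condition follows from the first when $D$ satisfies a
  descending chain condition, but not in general. Using the Mermin--Peres
  square, we construct a functor from a countable category to a poset which is
  not an epimorphism, although all its spaces of factorizations are acyclic.
\end{abstract}

\tableofcontents

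\section*{Introduction}
Epimorphisms need not be surjective, as the inclusion of monoids
$\mathbb{N}\to\Z$ shows, and recognizing them in a given category is a problem
in its own right. For semigroups, and then for small categories, it was solved
by Isbell~\cite{isbell1,isbell3}. His zigzag theorem implies that a morphism of
monoids $M\to N$ is an epimorphism exactly when any two factorizations of an
element of $N$ are linked by a zigzag of elements of $M$.
Stenstr\"om~\cite{stenstrom} recast this in terms of the multiplication
$N\otimes_MN\to N$, in analogy with Silver's criterion for rings~\cite{silver}.
Homotopy theory provides a second answer of a rather different appearance: the
epimorphisms of spaces are the acyclic maps, those whose homotopy fibers have
the homology of a point~\cite{hausmann,raptis}. This has since been studied in
$\infty$-topoi by Hoyois~\cite{hoyois}, and in univalent foundations, together
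with its truncated variants, by Buchholtz, de Jong and Rijke~\cite{bdjr}.

Both monoids and spaces are instances of $\infty$-categories. The epimorphisms
of $\infty$-categories include localizations, idempotent completions and acyclic
maps, and to our knowledge no description of them has been given. Two
neighbouring properties of a functor $f:C\to D$ are well understood, in terms of
the spaces $K(u)$ of factorizations $x\to fc\to y$ of the arrows $u:x\to y$ of
$D$. The first is that restriction along $f$ be fully faithful on all functor
categories. It was characterized for ordinary categories by Ad\'amek, El Bashir,
Sobral and Velebil~\cite{lax}, and for $\infty$-categories it amounts to the
contractibility of the $K(u)$, which defines Joyal's dominant
functors~\cite{joyal}. Acyclic maps show that this is stronger than being an
epimorphism. The second is the vanishing of the relative cotangent complex, an
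analogue of the homological epimorphisms of Geigle and Lenzing~\cite{geigle}. By
the computation of Harpaz, Nuiten and Prasma~\cite{hnp}, it amounts to the
acyclicity of the $K(u)$. Both classical answers suggest that this second
property should characterize epimorphisms.

In this article we determine the epimorphisms of $\infty$-categories, and find
that one more condition is needed. Given a factorization $u=b\circ a$ through an
object of $C$, loops in $K(a)$ and loops in $K(b)$ both give loops in $K(u)$,
and we call the commutator of two such loops an \emph{interchange commutator}.
We prove that $f$ is an epimorphism if and only if every $K(u)$ is acyclic and
its fundamental group is normally generated by interchange commutators
(Theorem~\ref{thm:main}). The result holds in every truncation level, with
Isbell's criterion as the first case. The additional condition is automatic if
the arrows of $D$ cannot be factored indefinitely
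(Theorem~\ref{thm:noetherian}), which is why it is invisible for spaces. It
cannot be dropped in general, even for a functor between ordinary categories
(Theorem~\ref{thm:example}).

We introduce the spaces of factorizations and the two conditions in
Section~\ref{sec:fact}. We show in Section~\ref{sec:sufficient} that these
conditions are sufficient, by studying when a natural transformation extends
along $f$, and in Section~\ref{sec:zigzag} that they are necessary.
Section~\ref{sec:noetherian} treats the descending chain condition. Finally,
Section~\ref{sec:example} contains the example which separates the two
conditions.

\section{Spaces of factorizations}
\label{sec:fact}
We use the language of~\cite{htt}. We write $\Spc$ for the $\infty$-category of
spaces, $*$ for the point or the constant functor at the point, $|A|$ for the
classifying space of an $\infty$-category $A$, and $A(x,y)$ for its mapping
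spaces. Given two parallel functors $F$ and $G$, we write $\Nat(F,G)$ for the
space of natural transformations, and $\Eq(F,G)$ for the union of the components
of the invertible ones.

\subsection{Epimorphisms.}
Throughout the article $n$ is an element of $\{1,2,\ldots,\infty\}$, with the
convention $\infty-1=\infty$. An \emph{$(n,1)$-category} is an $\infty$-category
whose mapping spaces are $(n-1)$-truncated, and $\Cat_{(n,1)}$ is the
$\infty$-category of the small ones. Thus $\Cat_{(\infty,1)}$ consists of all
small $\infty$-categories, and $\Cat_{(1,1)}$ of ordinary categories, functors
and natural isomorphisms. We write $\Spc_{<n}$ for the $(n,1)$-category of
$(n-1)$-truncated spaces.

\begin{defi}
  A functor $f:C\to D$ in $\Cat_{(n,1)}$ is an \emph{epimorphism} if
  $\Map(D,E)\to\Map(C,E)$ is a monomorphism of spaces for every $E$ in
  $\Cat_{(n,1)}$. In other words, for all $F,G:D\to E$, the restriction map
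  $\Eq(F,G)\to\Eq(Ff,Gf)$ is an equivalence.
\end{defi}

\noindent
The last property then holds also when $E$ is only locally small, since $F$ and
$G$ take their values in a small full subcategory. Being an epimorphism is
equivalent to the invertibility of the codiagonal $D\sqcup_CD\to D$.

\paragraph{Acyclic spaces.}
We say that a space $K$ is \emph{acyclic below $n$} if it is non-empty and
$\widetilde H_i(K;\Z)=0$ for $0\leq i<n$. For $n=1$ this means connected, and
for $n=\infty$ it means acyclic. We need the following standard fact.

\begin{lemma}
  \label{lemma:acyclic}
  Let $K$ be acyclic below $n$, let $Z$ be $(n-1)$-truncated, and let
  $\varphi:K\to Z$ be trivial on $\pi_1$. Then $\varphi$ is null-homotopic, and
  $Z\to Z\sqcup_K*$ induces an equivalence on $(n-1)$-truncations.
\end{lemma}
\begin{proof}
  The map $\varphi$ lifts to the universal cover $\widetilde Z$ of a component
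  of $Z$. The obstructions to a null-homotopy of the lift lie in the groups
  $H^i(K;\pi_i\widetilde Z)$ with $2\leq i<n$, which vanish. The pushout is
  therefore $Z\vee\Sigma K$. As $K$ is connected, $\Sigma K$ is simply
  connected, and it is $n$-connected by the Hurewicz theorem.
\end{proof}

\subsection{Factorizations of an arrow.}
From now on we fix a functor $f:C\to D$ in $\Cat_{(n,1)}$. For an object $x$ of
$D$, we put $C_x=C\times_DD_{x/}$ and write $f_x:C_x\to D_{x/}$ for the
projection.

\begin{defi}
  The $\infty$-category of \emph{factorizations} of an arrow $u:x\to y$ of $D$
  is
  \[
    \Fact(u)=C_x\times_{D_{x/}}(D_{x/})_{/u}
  \]
  and the \emph{space of factorizations} of $u$ is $K(u)=|\Fact(u)|$.
\end{defi}

\noindent
An object of $\Fact(u)$ is a triple $(c,a,b)$, with $c$ in $C$, $a:x\to fc$ and
$b:fc\to y$, together with a homotopy $ba\simeq u$ which we omit from the
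notation. A morphism $(c,a,b)\to(c',a',b')$ is an arrow $w:c\to c'$ of $C$ with
compatible homotopies $(fw)a\simeq a'$ and $b\simeq b'(fw)$.

\paragraph{Whiskering.}
Let $\Tw(D)\to D^\op\times D$ be the left fibration classified by $D(-,-)$. Its
objects are the arrows $u$ of $D$, and its morphisms have the form $u\to vut$.
Let $T$ be the left Kan extension of $C(-,-)$ along $f^\op\times f$. The
pointwise formula gives
\[
  T(x,y)\simeq\int^{c\in C}D(x,fc)\times D(fc,y)\simeq|C_x\times_DD_{/y}|
\]
The action of $f$ on mapping spaces is adjoint to a map $\mu:T\to D(-,-)$, given
by composition, whose fiber over $u$ is $K(u)$. Under the equivalence
\begin{equation}
  \label{eq:slice}
  \Fun(D^\op\times D,\Spc)_{/D(-,-)}\simeq\Fun(\Tw(D),\Spc)
\end{equation}
the map $\mu$ thus defines a functor $K:\Tw(D)\to\Spc$. The map $K(u)\to K(vut)$
sends $(c,a,b)$ to $(c,at,vb)$, and we call it \emph{whiskering}.

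The fiber of $\Tw(D)$ over $x\in D^\op$ is $D_{x/}$. The restriction $K_x$ of
$K$ to this fiber is the left Kan extension of $*$ along $f_x$. Hence, for
$G:D_{x/}\to\Spc$, natural maps $K_x\to G$ correspond to \emph{sections} of
$Gf_x$, that is, to natural maps $*\to Gf_x$. The identity of $K_x$ corresponds
to the section
\[
  r(c,a)=(c,a,\id)\in K(a)
\]

\subsection{Interchange commutators.}
A factorization $p=(c,a,b)$ of $u$ determines a commutative square in $\Tw(D)$
\begin{equation}
  \label{eq:square}
  \begin{tikzcd}
    \id_{fc}\ar[r]\ar[d] & a\ar[d]\\
    b\ar[r] & u
  \end{tikzcd}
\end{equation}
Applying $K$, and starting from the point $(c,\id,\id)$ of $K(\id_{fc})$, we
obtain maps of pointed spaces $K(a)\to K(u)\leftarrow K(b)$. The base points are
respectively $(c,a,\id)$, $p$ and $(c,\id,b)$.

\begin{defi}
  An \emph{interchange commutator} at $p$ is an element of $\pi_1(K(u),p)$ of
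  the form $[\lambda,\rho]$, with $\lambda$ in the image of $\pi_1K(a)$ and
  $\rho$ in the image of $\pi_1K(b)$. When $K(u)$ is connected, $N(u)$ is the
  normal subgroup of $\pi_1K(u)$ generated by the interchange commutators at all
  the factorizations of $u$.
\end{defi}

\noindent
Since $N(u)$ is normal, its definition does not depend on the paths used to
compare base points. We can now state our two conditions on $f$.
\begin{itemize}
\item[$(\mathrm H_n)$] For every arrow $u$ of $D$, the space $K(u)$ is acyclic
  below $n$.
\item[$(\mathrm I)$] For every arrow $u$ of $D$, the space $K(u)$ is connected
  and $N(u)=\pi_1K(u)$.
\end{itemize}

\begin{lemma}
  \label{lemma:quotient}
  Suppose that every $K(u)$ is connected. There is a functor $Q:\Tw(D)\to\Spc$
  and a natural map $q:K\to Q$, such that $Q(u)$ is a connected $1$-truncated
  space and $\pi_1(q_u)$ is surjective with kernel $N(u)$.
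\end{lemma}
\begin{proof}
  By the Yoneda lemma, a loop in $K(u)$ is a natural map
  $S^1\times\Tw(D)(u,-)\to K$. For all the loops representing interchange
  commutators, form the pushout of these maps along the projections to
  $\Tw(D)(u,-)$, and let $Q$ be its pointwise $1$-truncation. By van Kampen's
  theorem, $\pi_1Q(u)$ is the quotient of $\pi_1K(u)$ by the normal subgroup
  generated by all the whiskerings of interchange commutators. Whiskering by $t$
  and $v$ sends an interchange commutator at $(c,a,b)$ to an interchange
  commutator at $(c,at,vb)$, so this subgroup is $N(u)$.
\end{proof}

\noindent
Condition $(\mathrm I)$ thus says that every $Q(u)$ is contractible.

\section{Extension of natural transformations}
\label{sec:sufficient}
In this section we consider an $(n,1)$-category $E$ and two functors
$F,G:D\to E$, and we determine which natural transformations $Ff\to Gf$ extend
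to $D$.

\subsection{The obstruction.}
Define $M:\Tw(D)\to\Spc_{<n}$ by $M(u)=E(Fx,Gy)$ for $u:x\to y$. The space
$\Nat(F,G)$ is the limit of $M$, naturally in $D$~\cite[Proposition~5.1]{ghn}.
Equivalently, it is the space of natural maps $D(-,-)\to E(F-,G-)$. Likewise,
$\Nat(Ff,Gf)$ is the space of natural maps $C(-,-)\to E(Ff-,Gf-)$, or by
adjunction $T\to E(F-,G-)$. Using~\eqref{eq:slice}, the restriction map
$\Nat(F,G)\to\Nat(Ff,Gf)$ is identified with the map
\[
  \Nat(*,M)\to\Nat(K,M)
\]
induced by $K\to*$. A natural transformation $\alpha:Ff\to Gf$ corresponds in
this way to a natural family of maps
\[
  \varphi_u:K(u)\to E(Fx,Gy)
  \qquad\qquad
  (c,a,b)\mapsto Gb\circ\alpha_c\circ Fa
\]

\begin{lemma}
  \label{lemma:extension}
  Suppose that $f$ satisfies $(\mathrm H_n)$. Then $\Nat(F,G)\to\Nat(Ff,Gf)$ is
  a monomorphism, and $\alpha$ is in its image if and only if every $\varphi_u$
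  is trivial on $\pi_1$.
\end{lemma}
\begin{proof}
  The fiber over $\alpha$ is the space of extensions of $\varphi:K\to M$ along
  $K\to*$. If it is non-empty, every $\varphi_u$ factors through a point and is
  trivial on $\pi_1$. Conversely, suppose that every $\varphi_u$ is trivial on
  $\pi_1$. The fiber is the space of retractions of $M\to M\sqcup_K*$. By
  Lemma~\ref{lemma:acyclic}, this map is pointwise an equivalence on
  $(n-1)$-truncations. Since $M$ is $(n-1)$-truncated, the space of retractions
  is contractible.
\end{proof}

\subsection{Invertible transformations.}
The following lemma is the reason for introducing interchange commutators.

\begin{lemma}
  \label{lemma:interchange}
  If $\alpha$ is invertible, then $\varphi_u$ sends every interchange commutator
  to the identity.
\end{lemma}
\begin{proof}
  Consider a factorization $(c,a,b)$ of $u$. By naturality of $\varphi$, it is
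  enough to show that the images of $\pi_1M(a)$ and $\pi_1M(b)$ in $\pi_1M(u)$
  commute, the base points being obtained from $\alpha_c\in M(\id_{fc})$
  through~\eqref{eq:square}. As $\alpha_c$ is an equivalence, we may use it to
  identify $Ffc$ and $Gfc$ with a single object $z$, so that $\alpha_c=\id_z$.
  The image of~\eqref{eq:square} under $M$ is then
  \[
    \begin{tikzcd}
      E(z,z)\ar[r]\ar[d] & E(Fx,z)\ar[d,"Gb\circ-"]\\
      E(z,Gy)\ar[r,"-\circ Fa"'] & E(Fx,Gy)
    \end{tikzcd}
  \]
  with base points $\id_z$, $Fa$, $Gb$ and $Gb\circ Fa$. The two pointed maps to
  $E(Fx,Gy)$ are the restrictions to the two axes of the composition
  $E(Fx,z)\times E(z,Gy)\to E(Fx,Gy)$. We conclude because the two factors of
  the fundamental group of a product commute.
\end{proof}

\begin{prop}
  \label{prop:sufficient}
  Suppose that $f$ satisfies $(\mathrm H_n)$, and also $(\mathrm I)$ if
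  $n\geq2$. Then $f$ is an epimorphism.
\end{prop}
\begin{proof}
  By Lemma~\ref{lemma:extension}, $\Eq(F,G)\to\Eq(Ff,Gf)$ is a monomorphism.
  Take $\alpha$ in $\Eq(Ff,Gf)$. Every $\varphi_u$ is trivial on $\pi_1$: for
  $n=1$ because its target is discrete, and for $n\geq2$ by
  Lemma~\ref{lemma:interchange} and $(\mathrm I)$. Hence $\alpha$ extends to
  $\overline\alpha:F\to G$. For any object $y$ of $D$, the space $K(\id_y)$ is
  non-empty, so $y$ is a retract of some $fc$. Then $\overline\alpha_y$ is a
  retract of the equivalence $\alpha_c$, and is an equivalence.
\end{proof}

\section{The zigzag theorem}
\label{sec:zigzag}
We now prove the converse of Proposition~\ref{prop:sufficient}. Both conditions
are obtained by testing $f$ against suitable space-valued functors on a coslice
of $D$.

\subsection{Sections over a coslice.}

\begin{lemma}
  \label{lemma:coslice}
  Suppose that $f$ is an epimorphism. For every object $x$ of $D$ and all
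  functors $F,G:D_{x/}\to\Spc_{<n}$, the restriction
  $\Eq(F,G)\to\Eq(Ff_x,Gf_x)$ is an equivalence.
\end{lemma}
\begin{proof}
  Write $h=D(x,-)$. The left fibrations $D_{x/}\to D$ and $C_x\to C$ are
  classified by $h$ and $hf$. Thus restriction along $f_x$ is identified with
  the functor
  \[
    \Fun(D,\Spc)_{/h}\to\Fun(C,\Spc)_{/hf}
  \]
  given by restriction along $f$. The functors $F$ and $G$ correspond to maps
  with target $h$, and their sources are $(n-1)$-truncated since $h$ and the
  fibers are. We view these maps as functors $\widehat F$ and $\widehat G$ from
  $D$ to the $(n,1)$-category $\Fun([1],\Spc_{<n})$. Then $\Eq(F,G)$ is the
  fiber of $\Eq(\widehat F,\widehat G)\to\Eq(h,h)$ over the identity, and
  $\Eq(Ff_x,Gf_x)$ is the fiber of $\Eq(\widehat Ff,\widehat Gf)\to\Eq(hf,hf)$
  over the identity. Restriction is an equivalence on total spaces and on bases,
  hence on fibers.
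\end{proof}

\begin{lemma}
  \label{lemma:section}
  Suppose that $f$ is an epimorphism. Consider $G:D_{x/}\to\Spc_{<n}$ and a
  natural map $\psi:K_x\to G$, corresponding to a section $s$ of $Gf_x$. Suppose
  given a functor $F:D_{x/}\to\Spc_{<n}$, a section $s_0$ of $F$, and an
  equivalence $Ff_x\simeq Gf_x$ which sends the restriction of $s_0$ to $s$.
  Then $\psi$ factors through $*$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:coslice} the equivalence extends to $F\simeq G$, and sends
  $s_0$ to a section $\overline s:*\to G$ which restricts to $s$. The composite
  of $\overline s$ with $K_x\to*$ corresponds to this restriction, so it is
  homotopic to $\psi$.
\end{proof}

\subsection{Necessity of the two conditions.}
The first condition is obtained from translations, which play here the same role
as triangular matrices in the case of rings.

\begin{prop}
  \label{prop:H}
  If $f$ is an epimorphism, it satisfies $(\mathrm H_n)$.
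\end{prop}
\begin{proof}
  Fix $u:x\to y$. For an $(n-1)$-truncated space $Z$, let $G_Z$ be its right Kan
  extension along $u:*\to D_{x/}$, that is,
  \[
    G_Z(v)=\Map(D_{x/}(v,u),Z)
  \]
  Natural maps $K_x\to G_Z$ correspond to maps $K(u)\to Z$.

  If $K(u)$ is empty, no object in the image of $f_x$ maps to $u$, so that
  $G_Zf_x\simeq*$. Lemma~\ref{lemma:coslice} then gives $G_Z\simeq*$, which is
  false at $u$ for $Z=\{0,1\}$. Hence $K(u)$ is non-empty.

  Let now $Z$ be an Eilenberg--Mac~Lane space with a single homotopy group $A$,
  abelian and in degree $m<n$. Then $G_Z$ is a group object. A map $K(u)\to Z$
  defines a section $s$ of $G_Zf_x$, and translation by $s$ is an automorphism
  of $G_Zf_x$ which sends the zero section to $s$. By Lemma~\ref{lemma:section}
  with $F=G=G_Z$, the map $K(u)\to Z$ factors through a point. So
  $\widetilde H^m(K(u);A)=0$ for all $A$ and all $m<n$, and we conclude by the
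  universal coefficient theorem.
\end{proof}

For the second condition, we compare the functor $Q$ with the classifying space
of its fundamental group. The point is that, once the interchange commutators
are killed, this group is functorial in all the arrows of $D$, although the base
point is only natural in those of $C$.

\begin{prop}
  \label{prop:I}
  If $n\geq2$ and $f$ is an epimorphism, it satisfies $(\mathrm I)$.
\end{prop}
\begin{proof}
  All the $K(u)$ are connected by Proposition~\ref{prop:H}, so
  Lemma~\ref{lemma:quotient} applies. Fix an object $x$ and write $Q_x$ for the
  restriction of $Q$ to $D_{x/}$. Let $\mathcal H$ be the ordinary category
  whose objects are the objects $(c,u)$ of $C_x$, and whose morphisms
  $(c,u)\to(c',u')$ are the elements of $\pi_0D_{x/}(u,u')$. It comes with a
  fully faithful functor to the homotopy category of $D_{x/}$. We define a
  functor $\Gamma$ from $\mathcal H$ to groups by
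  \[
    \Gamma(c,u)=\pi_1(Q(u),r(c,u))
  \]
  where we use the same name for a point of $K$ and for its image in $Q$.

  A morphism $(c,u)\to(c',u')$ is represented by $v:fc\to fc'$ with a homotopy
  $vu\simeq u'$. Whiskering by $v$ sends $r(c,u)$ to the factorization
  $p=(c,u,v)$ of $u'$. Choose a path $\theta$ in the connected space $K(v)$ from
  $(c,\id,v)$ to $(c',v,\id)$. Its image under $K(v)\to K(u')\to Q(u')$ goes
  from $p$ to $r(c',u')$. We define $\Gamma(v)$ to be whiskering by $v$,
  followed by transport along this path. Another choice of $\theta$ conjugates
  the image of $\Gamma(c,u)$ in $\pi_1(Q(u'),p)$ by an element coming from
  $\pi_1K(v)$. This conjugation is trivial, because $\pi_1K(u)\to\Gamma(c,u)$ is
  surjective and the interchange commutators at $p$ vanish in $Q(u')$. So
  $\Gamma(v)$ does not depend on $\theta$, and it follows that it only depends
  on the homotopy class of the morphism.

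  For an identity we can take $\theta$ constant. Given $v:fc\to fc'$ and
  $v':fc'\to fc''$ with paths $\theta$ and $\theta'$, the whiskering of $\theta$
  by $v'$ ends at $(c',v,v')$, where the whiskering of $\theta'$ by $v$ starts.
  Their concatenation is a suitable path for $v'v$. Hence $\Gamma$ is a functor.
  We extend it to the homotopy category of $D_{x/}$ by left Kan extension, which
  does not change it on $\mathcal H$. Taking classifying spaces gives a functor
  $F=B\Gamma:D_{x/}\to\Spc_{<2}$, with a section $s_0$ given by the base points.

  If $v=fw$ for an arrow $w$ of $C$, then $w$ is a morphism
  $(c,\id,v)\to(c',v,\id)$ in $\Fact(v)$. We can take it for $\theta$, and its
  image in $K(u')$ is the path which expresses the naturality of $r$. Therefore
  the restriction of $\Gamma$ to $C_x$ is the fundamental group of the functor
  $(Q_xf_x,r)$ with values in pointed spaces. Since $\pi_1$ is an equivalence
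  from pointed connected $1$-truncated spaces to groups, we obtain an
  equivalence $Ff_x\simeq Q_xf_x$ sending $s_0$ to $r$.

  By Lemma~\ref{lemma:section}, the map $q:K_x\to Q_x$ factors through $*$.
  Hence $N(u)=\ker\pi_1(q_u)$ is the whole of $\pi_1K(u)$, for every arrow $u$
  with source $x$.
\end{proof}

\subsection{Characterization of epimorphisms.}
Combining Propositions~\ref{prop:sufficient},~\ref{prop:H} and~\ref{prop:I}, we
obtain our main result.

\begin{thm}[zigzag theorem]
  \label{thm:main}
  Let $1\leq n\leq\infty$. A functor $f:C\to D$ between $(n,1)$-categories is an
  epimorphism in $\Cat_{(n,1)}$ if and only if, for every arrow $u$ of $D$,
  \begin{enumerate}
  \item the space $K(u)$ is non-empty and $\widetilde H_i(K(u);\Z)=0$ for
    $0\leq i<n$,
  \item if $n\geq2$, the group $\pi_1K(u)$ is normally generated by interchange
    commutators.
  \end{enumerate}
\end{thm}

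\paragraph{Monoids.}
Consider a morphism $M\to N$ of monoids in $\Spc_{<n}$. The delooping $B$, from
such monoids to pointed $(n,1)$-categories, is fully faithful and preserves
colimits, and forgetting the base point is conservative and preserves pushouts.
By the criterion on the codiagonal, $M\to N$ is an epimorphism exactly when
$BM\to BN$ is. The theorem therefore applies, and $K(u)$ is the homotopy fiber
over $u$ of the map $B(N,M,N)\to N$ from the two-sided bar construction. For
$n=1$, paths in $K(u)$ are zigzags and we recover Isbell's criterion. For
$n=\infty$ we obtain the epimorphisms of $E_1$-spaces.

\paragraph{Spaces.}
If $C$ and $D$ are spaces, $K(u)$ is a homotopy fiber of $f$. All whiskering
maps are then equivalences, so $N(u)$ is the commutator subgroup of $\pi_1K(u)$.
The second condition follows from the first, and for $n=\infty$ we recover the
acyclic maps.

\section{Noetherian targets}
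\label{sec:noetherian}
The remark just made about spaces holds in much greater generality. We say that
an arrow $v$ of $D$ is a \emph{proper factor} of $u$ if $u\simeq tvs$, with at
least one of $s$ and $t$ not invertible.

\begin{defi}
  The $\infty$-category $D$ is \emph{noetherian} if there is no infinite
  sequence of arrows $u_0,u_1,\ldots$ in which each $u_{i+1}$ is a proper factor
  of $u_i$.
\end{defi}

\noindent
Spaces and finite posets are noetherian. So is any $\infty$-category with an
additive length function, with values in $\mathbb N$, which vanishes only on
invertible arrows: this includes free categories and positive braid monoids.

\begin{lemma}
  \label{lemma:invertible}
  If $D$ is noetherian and $ba$ is invertible, then so are $a$ and $b$.
\end{lemma}
\begin{proof}
  We may suppose that $ba\simeq\id$. Then $e=ab$ satisfies
  $e\simeq e\circ e\circ\id$. As $e$ is not a proper factor of itself, it is
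  invertible, and so are $a$ and $b$.
\end{proof}

\begin{thm}
  \label{thm:noetherian}
  If $D$ is noetherian, then $(\mathrm H_2)$ implies $(\mathrm I)$. In
  particular, a functor to a noetherian $\infty$-category is an epimorphism if
  and only if all its spaces of factorizations are acyclic.
\end{thm}
\begin{proof}
  By $(\mathrm H_2)$, every $K(u)$ is connected with perfect fundamental group.
  We show that $Q(u)$ is contractible by well-founded induction on $u:x\to y$.

  Suppose that $u$ is invertible, and choose a factorization $(c,a,b)$. By
  Lemma~\ref{lemma:invertible}, $a$ and $b$ are invertible, so both maps
  $K(a)\to K(u)\leftarrow K(b)$ are equivalences. Then $N(u)$ contains all the
  commutators, and is the whole group.

  Suppose that $u$ is not invertible. Let $L$ and $L'$ be the full subcategories
  of $\Fact(u)$ on the factorizations $(c,a,b)$ for which $b$ is respectively
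  not invertible and invertible. By Lemma~\ref{lemma:invertible} there is no
  morphism from $L'$ to $L$, so they are the two fibers of a functor
  $\Fact(u)\to[1]$.

  We claim that $q_u$ is null-homotopic on $|L|$. For $(c,a,b)$ in $L$, the
  arrow $a$ is a proper factor of $u$, so $Q(a)$ is contractible. The functor
  $(c,a,b)\mapsto Q(a)$ on $L$ maps to the constant functor at $Q(u)$, by
  whiskering with $b$. It has a section given by $r$, whose image in $Q(u)$ is
  the restriction of $q_u$. It has another section, obtained by whiskering a
  fixed point of $Q(\id_x)$ with $a$, whose image in $Q(u)$ is constant. These
  two sections are homotopic since the functor has contractible values, which
  proves the claim. For $(c,a,b)$ in $L'$, the arrow $a$ is not invertible, so
  $b$ is a proper factor of $u$. The dual argument, with $Q(b)$ and $Q(\id_y)$,
  shows that $q_u$ is null-homotopic on $|L'|$.

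  The functor to $[1]$ exhibits $K(u)$ as a homotopy pushout
  $|L|\leftarrow W\to|L'|$, where $W$ is the preimage of the midpoint of the
  interval in the geometric realization. Hence $q_u$ factors through the
  unreduced suspension of $W$, whose components have free fundamental groups. A
  perfect subgroup of a free group is trivial, so $q_u$ is trivial on $\pi_1$,
  and $Q(u)$ is contractible.
\end{proof}

\section{Acyclicity is not sufficient}
\label{sec:example}
Our aim is now to construct a functor which satisfies $(\mathrm H_\infty)$ but
not $(\mathrm I)$. We first produce acyclic spaces out of commuting involutions,
and then insert them in the intervals of a category. All algebras in this
section are associative and unital $\Q$-algebras, and an \emph{involution} is an
element $a$ such that $a^2=1$.

\subsection{Commuting involutions.}
For an algebra $R$, let $\mathcal B(R)$ be the simplicial subset of the nerve of
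the group $R^\times$ whose $m$-simplices are the $m$-tuples of pairwise
commuting involutions. This is a variant of the classifying space for
commutativity of Adem, Cohen and Torres Giese~\cite{adem}, and its relation with
quantum contextuality is studied by Okay and Sheinbaum~\cite{okay}.

\begin{defi}
  An algebra $R$ is \emph{absorbing} if each of its finite subsets commutes with
  the image of some unital homomorphism $M_4(\Q)\to R$.
\end{defi}

\noindent
The commutant of a finite subset $S$ of an absorbing algebra is absorbing: a
copy of $M_4(\Q)$ which commutes with $S\cup S'$ lies in the commutant of $S$
and commutes with $S'$. We show that $\mathcal B(R)$ is acyclic for such
algebras. The induction on the degree is modelled on the one used for acyclic
groups by Mather~\cite{mather} and by Baumslag, Dyer and Heller~\cite{bdh}.

\paragraph{Additivity.}
We call two simplicial maps $\alpha,\beta:X\to\mathcal B(R)$ \emph{compatible}
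if, for every simplex $\sigma$, all the entries of $\alpha\sigma$ commute with
all the entries of $\beta\sigma$. Their entrywise product $\alpha\beta$ is then
a simplicial map to $\mathcal B(R)$.

\begin{lemma}
  \label{lemma:additivity}
  Let $k\geq1$, and suppose that $\mathcal B(R')$ is acyclic below $k$ for every
  absorbing algebra $R'$. If $R$ is absorbing and
  $\alpha,\beta:X\to\mathcal B(R)$ are compatible, then
  $(\alpha\beta)_*=\alpha_*+\beta_*$ on $H_k$.
\end{lemma}
\begin{proof}
  Consider the bisimplicial set whose $(p,q)$-simplices are the families
  $(a_1,\ldots,a_p;b_1,\ldots,b_q)$ of pairwise commuting involutions, and let
  $P$ be its diagonal. There are two projections and a multiplication
  $\pi^1,\pi^2,m:P\to\mathcal B(R)$, and two inclusions
  $i_1,i_2:\mathcal B(R)\to P$. Since $\alpha$ and $\beta$ define a map
  $X\to P$, it suffices to show that $m_*=\pi^1_*+\pi^2_*$ on $H_k(P)$.

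  The spectral sequence of the bisimplicial set has the form
  \[
    E^1_{p,q}=\bigoplus_{a\in\mathcal B(R)_p}H_q(\mathcal B(R_a))
    \quad\Longrightarrow\quad H_{p+q}(P)
  \]
  where $R_a$ is the commutant of the entries of $a$. These algebras are
  absorbing, so $E^1_{p,q}=0$ for $0<q<k$. Moreover
  $E^2_{p,0}=H_p(\mathcal B(R))$ and $E^1_{0,k}=H_k(\mathcal B(R))$. The edge
  maps give an exact sequence
  \[
    H_k(\mathcal B(R))\xrightarrow{\ i_{2*}\ }H_k(P)
    \xrightarrow{\ \pi^1_*\ }H_k(\mathcal B(R))
  \]
  As $i_1$ is a section of $\pi^1$, the group $H_k(P)$ is generated by the
  images of $i_{1*}$ and $i_{2*}$. The equality $m_*=\pi^1_*+\pi^2_*$ holds on
  each of them.
\end{proof}

\paragraph{The Mermin--Peres square.}
Let $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\mathsf Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, which
are anticommuting involutions. Following Mermin~\cite{mermin} and
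Peres~\cite{peres}, consider the nine involutions of
$M_4(\Q)=M_2(\Q)\otimes M_2(\Q)$
\[
  (A_{ij})=
  \begin{pmatrix}
    \mathsf X\otimes1 & 1\otimes\mathsf X & \mathsf X\otimes\mathsf X\\
    1\otimes\mathsf Z & \mathsf Z\otimes1 & \mathsf Z\otimes\mathsf Z\\
    \mathsf X\otimes\mathsf Z & \mathsf Z\otimes\mathsf X &
    \mathsf{XZ}\otimes\mathsf{ZX}
  \end{pmatrix}
\]
The entries of each row commute, and so do those of each column. The product of
each row is $1$, and the products of the columns are $1$, $1$ and $-1$.

Given commuting involutions $A$ and $a$, we put
\[
  A^a=\tfrac12(1+a+A-aA)
\]
This is an involution, it is multiplicative in each variable on commuting
families, and we have $1^a=A^1=1$ and $(-1)^a=a$. Indeed, finitely many
commuting involutions generate a product of copies of $\Q$, and on $\{\pm1\}$
the value $A^a$ is $-1$ exactly when $A=a=-1$.

\begin{prop}
  \label{prop:acyclic}
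  If $R$ is absorbing, then $\mathcal B(R)$ is acyclic.
\end{prop}
\begin{proof}
  These simplicial sets have a single vertex, so they are acyclic below $1$.
  Suppose that they are all acyclic below $k$. A class in $H_k(\mathcal B(R))$
  is of the form $\iota_*z$, where $\iota:X\to\mathcal B(R)$ is the inclusion of
  a finite simplicial subset. Choose a copy of $M_4(\Q)$ in $R$ which commutes
  with all the entries of the simplices of $X$, and define simplicial maps
  \[
    \rho_{ij}:X\to\mathcal B(R)
    \qquad\qquad
    (a_1,\ldots,a_m)\mapsto(A_{ij}^{a_1},\ldots,A_{ij}^{a_m})
  \]
  The three maps in a row or in a column are pairwise compatible. Their product
  is constant, except for the last column where it is $\iota$. Put
  $z_{ij}=(\rho_{ij})_*z$. By Lemma~\ref{lemma:additivity}, the sum of the nine
  classes $z_{ij}$ is $0$ when computed row by row, and is $\iota_*z$ when
  computed column by column. Hence $\iota_*z=0$.
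\end{proof}

\subsection{Coloured graphs.}

\begin{defi}
  A \emph{coloured graph} over an algebra $R$ is a directed graph without
  directed cycles, whose edges are labelled by involutions of $R$ called their
  \emph{colours}, such that any two edges lying on a common directed path have
  commuting colours.
\end{defi}

\noindent
A coloured graph determines a functor $f:C\to D$ between ordinary categories,
which is the identity on objects. Here $D$ is the set of vertices, ordered by
reachability. The arrows $z\to z'$ of $C$ are the elements of $R$ obtained by
multiplying the colours along a directed path from $z$ to $z'$, and they compose
by multiplication. We also call these elements the colours of the arrows. They
define a simplicial map $\gamma:\mathrm NC\to\mathcal B(R)$ on the nerve of $C$.

For $x\leq y$, the category of factorizations of the arrow $x\to y$ of $D$ is
the full subcategory $C[x,y]$ of $C$ on the objects $z$ such that
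$x\leq z\leq y$. The category $C[x,x]$ is a point. By definition of a coloured
graph,
\begin{equation}
  \label{eq:commute}
  \text{if $z\leq z'$, the colours of $C[x,z]$ commute with the colours of
    $C[z',y]$.}
\end{equation}

\paragraph{Subdivision.}
For a simplicial set $X$, let $\sd X$ be the category whose objects are all the
simplices of $X$, and whose morphisms $\sigma\to\sigma'$ are the injective
simplicial operators exhibiting $\sigma$ as a face of $\sigma'$. Its nerve is
the barycentric subdivision of the fat realization of $X$, and the natural last
vertex map $\mathrm N(\sd X)\to X$ is a weak homotopy equivalence. It sends a
morphism $\sigma\to\sigma'$ to the edge of $\sigma'$ joining the last vertex of
$\sigma$ to the last vertex of $\sigma'$. In particular, this assigns a colour
to every morphism of $\sd\mathcal B(R)$. These colours commute and multiply
along any chain of morphisms.

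\begin{lemma}
  \label{lemma:step}
  A coloured graph over $R$, with associated functor $C\to D$, is contained in a
  coloured graph over an algebra $R'\supseteq R$, with associated functor
  $C'\to D'$, such that $C[x,y]\to C'[x,y]$ is zero on reduced homology for all
  $x<y$ in $D$. If the given graph and algebra are countable, so are the new
  ones.
\end{lemma}
\begin{proof}
  For each pair $x<y$, let $U_{xy}$ be a tensor product of countably infinitely
  many copies of $M_4(\Q)$, and put $R'=R\otimes\bigotimes_{x<y}U_{xy}$. Let
  $R_{xy}\subseteq R'$ be the subalgebra generated by $U_{xy}$ and the colours
  of $C[x,y]$. It is absorbing.

  \emph{The new graph.} For each pair $x<y$, put $X=\mathrm NC[x,y]$ and
  $Y=\mathcal B(R_{xy})$. We have the last vertex functor
  $\lambda:\sd X\to C[x,y]$ and the functor $\gamma:\sd X\to\sd Y$. We colour a
  morphism of $\sd X$ by the colour of its image under $\lambda$, which by
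  naturality is also the colour of its image under $\gamma$. We add a vertex
  $\langle\tau\rangle$ for each object $\tau$ of $\sd Y$, and a vertex
  $[\sigma]$ for each object $\sigma$ of $\sd X$ such that $\lambda\sigma\neq
  x$. When $\lambda\sigma=x$, the notation $[\sigma]$ stands for $x$. We add the
  following edges:
  \begin{itemize}
  \item $[\sigma]\to[\sigma']$, for each non-identity morphism
    $\sigma\to\sigma'$ of $\sd X$ with $\lambda\sigma'\neq x$, with the colour
    of that morphism,
  \item $\langle\tau\rangle\to\langle\tau'\rangle$, for each non-identity
    morphism $\tau\to\tau'$ of $\sd Y$, with the colour of that morphism,
  \item $x\to[\sigma]$ and $[\sigma]\to\lambda\sigma$, for each $\sigma$ with
    $\lambda\sigma\neq x$, with colour $1$,
  \item $[\sigma]\to\langle\gamma\sigma\rangle$, $x\to\langle\tau\rangle$ and
    $\langle\tau\rangle\to y$, for all $\sigma$ and $\tau$, with colour $1$.
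  \end{itemize}
  The vertices added for different pairs are distinct, and those added for $x<y$
  lie between $x$ and $y$.

  \emph{It is a coloured graph.} Call \emph{excursion} a directed path made of
  new edges, which joins two old vertices and contains no other old vertex. An
  excursion belongs to a single pair $x<y$ and starts at $x$. It is of one of
  two kinds. Either it follows a chain of $\sd X$ and ends at
  $z=\lambda\sigma>x$, and then its colours are those of composable arrows of
  $C[x,z]$. Or it follows a possibly empty chain of $\sd X$, then a chain of
  $\sd Y$, and ends at $z=y$. In this case, applying $\gamma$ to the first chain
  shows that its colours are those of a single chain of $\sd Y$, together with
  $1$. In both cases the excursion goes from $x$ to some $z>x$, and its colours
  commute with each other and lie in the algebra generated by $U_{xy}$ and the
  colours of $C[x,z]$.

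  There is no directed cycle among the new vertices, since non-identity
  morphisms of $\sd X$ and $\sd Y$ increase the dimension. As excursions are
  strictly increasing in $D$, there is no directed cycle at all. Any directed
  path extends to a path between old vertices, which is a concatenation of old
  edges and excursions. Two distinct pieces of this concatenation go from $x_1$
  to $z_1$ and from $x_2$ to $z_2$, with $x_1<z_1\leq x_2<z_2$. The colours of
  $C[x_1,z_1]$ and $C[x_2,z_2]$ commute by~\eqref{eq:commute}. The algebras
  $U_{x_1y_1}$ and $U_{x_2y_2}$ which may be involved are distinct tensor
  factors of $R'$, because $x_1\neq x_2$. Hence all the colours on the path
  commute.

  \emph{Vanishing on homology.} An arrow of $C'$ is determined by its source,
  its target and its colour. Therefore $\sigma\mapsto[\sigma]$ and
  $\tau\mapsto\langle\tau\rangle$ define colour-preserving functors
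  $j:\sd X\to C'[x,y]$ and $\kappa:\sd Y\to C'[x,y]$. Note here that a morphism
  $\sigma\to\sigma'$ with $\lambda\sigma'=x$ has $\lambda\sigma=x$ and colour
  $1$, and is sent to the identity of $x$. The arrows of colour $1$ give natural
  transformations
  \[
    \lambda\Longleftarrow j\Longrightarrow\kappa\gamma
  \]
  between functors $\sd X\to C'[x,y]$. So the composite of the weak equivalence
  $\lambda$ with $C[x,y]\to C'[x,y]$ factors up to homotopy through $\sd Y$,
  which is acyclic by Proposition~\ref{prop:acyclic}.
\end{proof}

\subsection{The example.}

\begin{thm}
  \label{thm:example}
  There is a functor $f:C\to D$ from a countable category to a countable poset,
  bijective on objects, such that every $K(u)$ is acyclic, and which is an
  epimorphism neither of $\infty$-categories nor of $(2,1)$-categories.
\end{thm}
\begin{proof}
  Start with the coloured graph over $\Q$ which has two vertices $0$ and $1$,
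  and two edges $0\to1$, coloured by $1$ and $-1$. Apply Lemma~\ref{lemma:step}
  repeatedly, obtaining functors $C_i\to D_i$ for $i\in\mathbb N$. The union of
  these graphs is a coloured graph over the union $R$ of the algebras, and we
  let $f:C\to D$ be the associated functor.

  For $x<y$, the category $C[x,y]$ is the filtered union of the $C_i[x,y]$ for
  $i$ large enough, and each transition functor is zero on reduced homology.
  Hence $C[x,y]$ is acyclic. Since $C[x,x]$ is a point, every $K(u)$ is acyclic.

  Let $u$ be the arrow $0\to1$ of $D$. The colours define a homomorphism
  $\pi_1K(u)\to R^\times$. It is not trivial, since it sends the loop formed by
  the two initial edges to $-1$. For a factorization of $u$ through $z$, it
  sends the loops of $C[0,z]$ and of $C[z,1]$ based at $z$ into the groups
  generated by their respective colours, and these commute
  by~\eqref{eq:commute}. So it is trivial on $N(u)$. Condition $(\mathrm I)$
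  fails, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Interpretation of the example.}
\paragraph{An automorphism which does not descend.}
The failure of $f$ to be an epimorphism can be seen directly. Let
$G_z\subseteq R^\times$ be the group generated by the colours of the arrows with
target at most $z$, and let $F$ be the functor from $D$ to groupoids given by
$F(z)=BG_z$ and the inclusions. The colour of an arrow $w:z\to z'$ of $C$ lies
in $G_{z'}$ and centralizes $G_z$, so it is a natural automorphism of the
functor $F(z)\to F(z')$. These automorphisms are the naturality cells of a
pseudonatural automorphism of $Ff$ with identity components. It does not come
from an automorphism of $F$, because the two initial edges have the same image
in $D$ and different colours.

\paragraph{Linear targets.}
No linear invariant detects this failure. The groups $\pi_1K(u)$ are perfect, so
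every homomorphism from them to an abelian group is trivial. By
Lemma~\ref{lemma:extension}, restriction along $f$ is therefore fully faithful
on $\Fun(D,E)$ whenever the mapping spaces of $E$ have abelian fundamental
groups. This is the case for all ordinary categories and for all stable
$\infty$-categories. The mechanism is that of the Mermin--Peres square itself:
its six equations cannot be solved in an abelian group unless their right-hand
sides multiply to $1$, but they can be solved if one only asks the unknowns
of each equation to commute. The interchange law imposes commutation of this
limited kind, and condition $(\mathrm I)$ records the difference.

\section*{Further Work}
We have described the epimorphisms of $(n,1)$-categories, and we have not
considered higher non-invertible cells. It would be interesting to find a
criterion for $(\infty,2)$-categories, which should in particular account for
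the uniqueness of adjoints. Our proof of necessity relies on coslices and on
groups of automorphisms, and we do not know what should replace them in that
setting.

Isbell's theorem also describes the dominion of a morphism which is not an
epimorphism, that is, the part of the target on which any two extensions agree.
For $\infty$-categories such an agreement is a structure rather than a property,
and one may ask how much of it can be read off the spaces $K(u)$ and $Q(u)$.
Finally, Theorem~\ref{thm:noetherian} excludes non-trivial idempotents, and the
example of Theorem~\ref{thm:example} is infinite. We leave open whether
acyclicity implies $(\mathrm I)$ for every functor to a finite category.

\end{document}
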